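# A short proof of the classification of all-set-homogeneous length spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva and Petrunin proved that a length space in which every isometry between subsets extends to the whole space is either a classical space or a universal metric tree of finite valence. We give a much shorter proof. Like theirs, it reduces the problem to a 1944 theorem of Birkhoff. The main new tool says that, outside the tree case, a reflection almost fixes any point that is almost equidistant from the two points it swaps. Completeness and the existence of geodesics both follow quickly from this.

## 1. Introduction

A metric space is *all-set-homogeneous* if every isometry between two of its subsets extends to an isometry of the space onto itself. It is a *length space* if the distance between any two points is the infimum of the lengths of paths joining them. A *geodesic* is a distance-preserving map from a real interval, and a space is *geodesic* if any two points are joined by one.

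The *classical spaces* are the complete simply connected Riemannian manifolds of constant curvature (including the point) and the circles with length metrics. A *metric tree* is a space in which any two points $x,y$ are joined by a unique geodesic $[xy]$, and $[xy]\subset[xz]\cup[zy]$ for all $x,y,z$. The *valence* of a point is the number of components of its complement. The *universal metric tree* of valence $n$ is the complete metric tree with valence $n$ at every point; it is unique up to isometry [3].

**Theorem** (Lebedeva–Petrunin [5]). *Every all-set-homogeneous length space is a universal metric tree of finite valence or a classical space.*

### Previous results

The locally compact case follows from work of Busemann [2] and Tits [7]. In [4], Lebedeva and Petrunin showed that the universal trees of finite valence are all-set-homogeneous. They also settled the case of complete spaces in which the distance matrices of $n$-tuples form a closed set for each $n$.

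Birkhoff proved the following special case, which we state in the form given in [4, §1]. Geodesics are *locally unique* if every point has a neighborhood in which any two points are joined by only one geodesic of the space. They *do not branch* if two geodesics with the same domain coincide whenever they agree on a nondegenerate subinterval.

**Birkhoff's theorem** [1]. *A complete all-set-homogeneous geodesic space whose geodesics are locally unique and do not branch is classical.*

To my knowledge, the only previous proof of the full theorem is the one in [5]. It consists of a reduction to Birkhoff's theorem. A variant sketched in [5, §5] needs a stronger form of its hardest step, the "monster lemma".

### What is new

We give a new and much shorter reduction to Birkhoff's theorem. No lemma of [5] is assumed. The main new ingredients are a stability property of reflections (Lemma 6) and a way to correct an isometry that almost fixes a point so that it fixes the point exactly (proof of Proposition 7). The two proofs compare as follows.

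| Step | In [5] | Here |
|---|---|---|
| Trees | Local cut points, local tree structure, and a local-to-global argument | A global cut point is found directly (Proposition 4) |
| Completeness | The monster lemma (a dyadic dihedral action and a limit curve), then induction through intrinsic metrics on spheres | Lemma 6 and a product of three reflections (Proposition 7) |
| Existence of geodesics | Separated sequences, a descent argument, and expansion of collinear sets | Lemma 6 applied to almost midpoints (Proposition 8) |
| Uniqueness and branching | Splitting functions, rhombi, an infinite equilateral set, and a second tree argument | Branching forces a mirror with interior (Proposition 9) |

Several ideas are borrowed.

- Lemma 1 is Birkhoff's reflection construction in the form given in [5].
- Lemma 3 is due to Niemiec [6].
- From [5] I take the division into cases by whether mirrors have interior, the use of reflections to move points within a mirror, and the completeness argument for trees. The plan of trapping a missing point by a sequence of spheres and the passage to limits of congruence classes of triples also come from there.
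- Lemma 2 is a variant of the lemma on isosceles triples in [5].
- Lemma 5(a) is the familiar argument of two-point symmetrization.

### Conventions

Throughout, $(M,d)$ is an all-set-homogeneous length space with more than one point. An *isometry* means an isometry of $M$ onto itself. A path from $x$ to $y$ is *$\varepsilon$-shortest* if its length is less than $d(x,y)+\varepsilon$. Since $M$ is connected, the distances that occur in $M$ form an interval containing $0$.

## 2. Three basic lemmas

For distinct points $u,v$ put
$$B(u,v)=\{x: d(x,u)=d(x,v)\},\qquad H(u,v)=\{x: d(x,u)<d(x,v)\}.$$
We call $B(u,v)$ a *mirror*, and $H(u,v)$, $H(v,u)$ its *sides*. Every path from one side to the other meets the mirror.

A *reflection swapping $u$ and $v$* is an involutive isometry that swaps these points and fixes $B(u,v)$ pointwise. It swaps the two sides, so its fixed set is exactly $B(u,v)$. It need not be unique.

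**Lemma 1.** *Let $u\ne v$, $B=B(u,v)$, $U=H(u,v)$ and $V=H(v,u)$. There is a reflection swapping $u$ and $v$. For any such reflection $\rho$:*

*(a) $U$ and $V$ are path-connected, so they are the components of $M\setminus B$.*

*(b) $d(x,\rho x)=2\,d(x,B)$ for every $x$.*

*(c) If $x\notin B$, then $B(x,\rho x)=B$, and $H(x,\rho x)$ is the side of $B$ containing $x$.*

*(d) If $x,y\in U$ and $\varepsilon>0$ is small enough, then every $\varepsilon$-shortest path between $x$ and $y$ lies in $U$. In particular, every geodesic between them lies in $U$.*

*Proof.* By homogeneity, some isometry $g$ fixes $B$ pointwise and swaps $u$ and $v$. It swaps $U$ and $V$. Put $\rho=g$ on $U\cup B$ and $\rho=g^{-1}$ on $V\cup B$. This is an involution that preserves distances within each of these two sets. It also preserves the distance between $x\in U$ and $y\in V$, because
$$d(x,y)=\inf_{b\in B}\big(d(x,b)+d(b,y)\big).$$
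So $\rho$ is a reflection. The same formula gives (b).

If $y\in U$, there are paths from $y$ to $u$ of length less than $d(y,v)$. Such a path stays in $U$, since a path from $y$ to $u$ through $b\in B$ has length at least $d(y,b)+d(b,v)\ge d(y,v)$. The same holds for $V$, which proves (a).

For (c), clearly $B\subset B(x,\rho x)$. A reflection $\rho'$ swapping $x$ and $\rho x$ therefore fixes $B$ pointwise and permutes the components $U,V$. Since it sends $x$ to $\rho x$, it swaps them. Hence its fixed set $B(x,\rho x)$ lies in $B$. The statement about sides now follows from (a).

For (d), note that $U=H(x,\rho x)$ by (c), and apply the argument for (a) to the pair $x,\rho x$. ∎

**Lemma 2.** *Let $A\subset M$, and let $x,y,z$ be distinct points with $d(a,x)=d(a,y)=d(a,z)$ for all $a\in A$. Then $A\cup\{x\}$ lies in a mirror.*

*Proof.* Take reflections $\rho,\sigma,\tau$ swapping $x$ and $y$, $y$ and $z$, $z$ and $x$, respectively. Then $g=\tau\sigma\rho$ fixes $A\cup\{x\}$ pointwise. If $g$ moves a point $p$, then $B(p,gp)$ is the required mirror.

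Suppose instead that $g$ is the identity. Then the three reflections commute, and each is the product of the other two. At least two of them have the same mirror. Indeed, if the mirrors are not all equal, some point $p$ is fixed by one reflection, say $\rho$, but not by all three. Then $\sigma p=\tau p\ne p$, and Lemma 1(c) applies.

So we may assume that $\sigma$ and $\tau$ have the same mirror. Take $q$ with $\rho q\neq q$. By Lemma 1(b),
$$d(\sigma q,q)=d(q,\tau q)=d(\sigma q,\rho q).$$
Thus $\sigma q$ lies in $B(q,\rho q)$, which is the fixed set of $\rho$. As $\rho$ and $\sigma$ commute, we get $\rho q=q$, a contradiction. ∎

**Lemma 3.** *If every finite subset of a metric space $X$ embeds isometrically in $M$, then so does $X$.*

*Proof.* We use induction on the cardinality of $X$, which we may assume infinite. Well-order $X$ so that each set $\{y:y\le x\}$ has smaller cardinality than $X$, and hence has an isometric embedding $e_x$ in $M$. Define an embedding $f$ by recursion. Once $f$ is defined on $\{y:y<x\}$, homogeneity gives an isometry $g$ with $g\circ e_x=f$ on this set. Put $f(x)=g(e_x(x))$. ∎

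## 3. A mirror with interior gives a tree

**Proposition 4.** *If some mirror has nonempty interior, then $M$ is a universal metric tree of finite valence.*

*Proof.* Use the notation of Lemma 1, and let $W\neq\varnothing$ be the interior of $B$.

*There is a cut point.* Every point of $B\setminus W$ is a limit of points of $U\cup V$ and hence, by reflection, of points of $U$. We claim that
$$d(z,p)<d(z,q)\qquad\text{for all } p\in B\setminus W,\ q\in W,\ z\in U. \tag{1}$$
This holds for $z$ near $p$. If it fails elsewhere, then, as $U$ is connected, equality holds at some $z\in U$, and so also at $\rho z$. A reflection swapping $p$ and $q$ then fixes $z$ and $\rho z$. It therefore preserves $B(z,\rho z)=B$ and its interior $W$. But it sends $q\in W$ to $p\notin W$. This proves (1).

Since $M$ is connected, $W$ has a boundary point $o$, and $o\in B\setminus W$. Letting $z\to o$ and $q\to o$ in (1) gives $p=o$. So $B\setminus W=\{o\}$, and $M\setminus\{o\}=U\sqcup V\sqcup W$ is disconnected.

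*The space is a tree.* Call the components of $M\setminus\{o\}$ *branches*. Following a path to $o$ shows that each branch meets all small spheres about $o$. Hence the isometries fixing $o$ permute the branches transitively, and each branch meets every nonempty sphere of positive radius about $o$.

If $x,y$ lie in different branches, every path between them passes through $o$, so $d(x,y)=d(x,o)+d(o,y)$. In particular, twice a distance in $M$ is again a distance in $M$. Thus all spheres are nonempty.

Now let $x,y$ be any points, $\ell=d(x,y)$ and $0<t<\ell$. Choose points in different branches at distances $t$ and $\ell-t$ from $o$, and move them to $x$ and $y$ by an isometry. The image $\gamma(t)$ of $o$ is at distances $t$ and $\ell-t$ from $x$ and $y$, and it lies on every path from $x$ to $y$. Put $\gamma(0)=x$ and $\gamma(\ell)=y$.

For $s<t$, every path from $x$ to $y$ visits both $\gamma(s)$ and $\gamma(t)$. In either order, its length is at least $s+d(\gamma(s),\gamma(t))+\ell-t$. Hence $d(\gamma(s),\gamma(t))\le t-s$, and the triangle inequality gives equality. So $\gamma$ is a geodesic contained in every path from $x$ to $y$. It follows that $M$ is a metric tree.

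*The valence is finite.* By homogeneity, the valence is the same at all points. Points at distance $1$ from $o$ in distinct branches are at distance $2$ from each other. If there were infinitely many branches, Lemma 3 would embed in $M$ every space whose nonzero distances all equal $2$. This is impossible, as such spaces have arbitrarily large cardinality.

*The tree is complete.* Let $(x_k)$ be a Cauchy sequence. We may assume $\ell=\lim d(o,x_k)>0$. Fix $t\in[0,\ell)$. For large $j,k$, the point of $[ox_k]$ at distance $t$ from $o$ is too far from $x_k$ to lie on $[x_jx_k]$, so it lies on $[ox_j]$. This point is therefore eventually independent of $k$; call it $\gamma(t)$.

Then $\gamma\colon[0,\ell)\to M$ is a geodesic, and $d(\gamma(t),x_k)\to\ell-t$. Take any geodesic $\beta\colon[0,\ell]\to M$ and an isometry $g$ with $g\beta(t)=\gamma(t)$ for all $t<\ell$. Then $\limsup d(x_k,g\beta(\ell))\le2(\ell-t)$ for every $t<\ell$, so $x_k\to g\beta(\ell)$. ∎

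**From now on we assume that every mirror has empty interior.** The union of the two sides of a mirror is then dense in $M$. By reflection, the mirror lies in the closure of each side.

## 4. Almost equidistant points are almost fixed

**Lemma 5.** *Let $u\neq v$, $B=B(u,v)$ and $U=H(u,v)$.*

*(a) If $z,w\in U$, $d(w,u)\le d(z,u)$ and $d(z,v)\le d(w,v)$, then $d(z,B)\le d(w,B)$.*

*(b) If $u_k\ne v_k$ and $d(u_k,v_k)\to d(u,v)$, then there are isometries $g_k$ that map $B(u_k,v_k)$ onto $B$ and satisfy $g_ku_k\to u$ and $g_kv_k\to v$.*

*Proof.* (a) We show that $d(z,B)\le d(w,y)$ for each $y\in B$. This is clear unless $d(w,y)<d(z,y)$. In that case let $y'$ be the image of $y$ under a reflection swapping $w$ and $z$. By the hypotheses and Lemma 1(c),
$$v\notin H(w,z)=H(y,y'),\qquad u\notin H(z,w)=H(y',y).$$
Hence $d(y',v)\le d(y,v)=d(y,u)\le d(y',u)$, that is, $y'\notin U$. Therefore $d(z,B)\le d(z,y')=d(w,y)$.

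(b) Put $\varepsilon=|d(u,v)-d(u_k,v_k)|$. We find an isometry that maps $B(u_k,v_k)$ onto $B$ and moves $u_k,v_k$ to within $\varepsilon$ of $u,v$, respectively. This is immediate if $\varepsilon=0$. Passing to the inverse isometry exchanges the roles of the two pairs, so we may assume $d(u_k,v_k)<d(u,v)$.

By Lemma 1(b), there is a path from $u$ to $B$ of length less than $\frac12(d(u,v)+\varepsilon)$. It contains a point $u'$ with $d(u',B)=\frac12(d(u,v)-\varepsilon)$, and necessarily $d(u,u')<\varepsilon$. Let $\rho$ be a reflection swapping $u$ and $v$. Then $d(u',\rho u')=d(u_k,v_k)$ and $B(u',\rho u')=B$. Take an isometry sending $u_k$ to $u'$ and $v_k$ to $\rho u'$. ∎

In the next lemma only distances are assumed to converge. The case in which $u_k$ and $v_k$ converge and $z_k$ is constant appears in [5].

**Lemma 6.** *Let $\rho_k$ be a reflection swapping $u_k$ and $v_k$, where $d(u_k,v_k)\to d(u,v)>0$ for some $u,v\in M$. If $d(z_k,u_k)$ and $d(z_k,v_k)$ tend to the same finite limit, then $d(z_k,\rho_kz_k)\to0$.*

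*Proof.* Let $B=B(u,v)$ and $U=H(u,v)$. By Lemmas 1(b) and 5(b), it suffices to prove the following: if $d(z_k,u)$ and $d(z_k,v)$ both tend to $s$, then $d(z_k,B)\to0$.

Suppose not. Passing to a subsequence and exchanging $u$ and $v$ if necessary, we have $z_k\in U$ and $d(z_k,B)>3\delta$ for some $\delta>0$. Put $I=(s-2\delta,s)$.

*Step 1. For each $t\in I$ there are points $z_k^t\in U$ with $d(z_k^t,B)>\delta$ whose distances to $u$ and to $v$ both tend to $t$.*

Take a $\frac1k$-shortest path from $z_k$ to $v$, and let $z_k^t$ be its point at arclength $s-t$ from $z_k$. Since $s-t<2\delta$, we have $z_k^t\in U$ and $d(z^t_k,B)>\delta$. Moreover,
$$d(z_k,u)-(s-t)\le d(z_k^t,u)<d(z_k^t,v)\le d(z_k,v)+\tfrac1k-(s-t),$$
and both outer terms tend to $t$.

*Step 2. Some point of $B$ has its distance to $u$ in $I$.*

Fix $t\in I$ and write $y_k=z_k^t$. On a $\frac1k$-shortest path from $v$ to $y_k$, choose $v_k'$ with $d(y_k,v_k')=d(y_k,u)$. Then
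$$d(v,v_k')\le d(y_k,v)+\tfrac1k-d(y_k,u)\to0,$$
and $y_k\in B(u,v_k')$ for large $k$. Lemma 5(b), applied to the pairs $u,v_k'$, gives isometries $g_k$ with $g_ky_k\in B$ and $g_ku\to u$. Hence $d(g_ky_k,u)\to t$, and $g_ky_k$ is the required point for large $k$.

*Step 3.* The point from Step 2 lies in the closure of $U$. So there is $w\in U$ with $d(w,B)<\delta$ such that both $d(w,u)$ and $d(w,v)$ lie in $I$. Choose $t$ with $d(w,u)<t<d(w,v)$. For large $k$, Lemma 5(a) applies to $z_k^t$ and $w$, and gives $d(z_k^t,B)\le d(w,B)<\delta$. This contradicts Step 1. ∎

## 5. Completeness

**Proposition 7.** *$M$ is complete.*

*Proof.* Suppose that the completion of $M$ contains a point $\xi\notin M$. For a finite set $A\subset M$ put
$$X(A)=\{x\in M: d(x,a)=d(\xi,a)\text{ for all }a\in A\}.$$
Call $A$ *good* if $\xi$ is a limit of points of $X(A)$. The empty set is good.

**Claim.** *If $A$ is good and $0<\varepsilon<\operatorname{diam}M$, then there is $p\in M$ with $d(p,\xi)<\varepsilon$ such that $A\cup\{p\}$ is good.*

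Choose $x\in X(A)$ with $d(x,\xi)<\varepsilon$. Then $d(x,\xi)$ is a positive distance that occurs in $M$. The set $X(A)$ is infinite, so by Lemma 2 some reflection $\sigma$ fixes $A\cup\{x\}$ pointwise.

One side $U$ of the mirror of $\sigma$ has $\xi$ in its closure, and $x$ lies in the closure of both sides. Join a point of $U$ near $x$ to a point of $U$ near $\xi$ by an almost shortest path. By Lemma 1(d), we can take this path in $U$. If the approximations are close enough, the path stays at distance less than $\varepsilon$ from $\xi$, and $d(\cdot,x)-d(\cdot,\xi)$ changes sign along it. This gives a point $p$ with
$$d(p,x)=d(p,\xi)<\varepsilon\qquad\text{and}\qquad\sigma p\ne p.$$
In particular, $x\in X(A\cup\{p\})$.

Take $x_k\in X(A)\setminus\{x\}$ with $x_k\to\xi$, and let $\rho_k$ be a reflection swapping $x$ and $x_k$. It fixes $A$ pointwise. Since $d(p,x_k)\to d(p,x)$, Lemma 6 gives
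$$\rho_kp\to p .$$

We now correct $\rho_k$ so that it fixes $p$ exactly. For large $k$ the points $\sigma p$ and $\rho_kp$ are distinct; let $\sigma_k$ be a reflection swapping them. Both points have the same distance as $p$ to each point of $A$, so $\sigma_k$ fixes $A$ pointwise. We have $d(\sigma p,\rho_kp)\to d(\sigma p,p)>0$ and $d(x,\rho_kp)\to d(x,p)=d(x,\sigma p)$. So Lemma 6 gives
$$\sigma_kx\to x .$$

The isometry $g_k=\rho_k\sigma_k\sigma$ fixes $A$ pointwise. It also fixes $p$, which travels as $p\mapsto\sigma p\mapsto\rho_kp\mapsto p$. Hence $g_kx\in X(A\cup\{p\})$. Finally,
$$d(g_kx,x_k)=d(\rho_k\sigma_kx,\rho_kx)=d(\sigma_kx,x)\to0,$$
so $g_kx\to\xi$. This proves the claim.

The claim yields a sequence $p_n\to\xi$ in $M$ such that every set $X(\{p_1,\dots,p_n\})$ is nonempty. Thus every finite subset of $\{\xi,p_1,p_2,\dots\}$ embeds isometrically in $M$. By Lemma 3, the whole set has an isometric embedding $f$ in $M$. Take an isometry $g$ with $g(f(p_n))=p_n$ for all $n$. Then $p_n\to g(f(\xi))\in M$, a contradiction. ∎

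## 6. Geodesics

**Proposition 8.** *$M$ is geodesic.*

*Proof.* Since $M$ is complete, repeated bisection reduces the problem to finding a midpoint of any two distinct points $p,q$. By Lemma 1(b), there are points $m_k$ with
$$d(p,m_k)=d(q,m_k)\to\tfrac12d(p,q).$$
Put $T_k=(p,q,m_k)$. Give $M^3$ the maximum metric, and let $\Delta(T,T')$ be the infimum of the distances from $gT$ to $T'$ over all isometries $g$.

We claim that $\Delta(T_j,T_k)\to0$ as $j,k\to\infty$. Otherwise $\Delta(T_j,T_k)\ge\varepsilon>0$ along some sequence of pairs with $j,k\to\infty$. Along a subsequence, $d(m_j,m_k)$ tends to a number in $[\varepsilon,d(p,q)]$, which occurs as a distance in $M$. By Lemma 6, reflections swapping $m_j$ and $m_k$ move $p$ and $q$ by amounts tending to $0$. So $\Delta(T_j,T_k)\to0$ along this subsequence, a contradiction.

Pass to a subsequence with $\Delta(T_{k+1},T_k)<2^{-k}$. Choose isometries $g_k$ one after another so that $g_{k+1}T_{k+1}$ is within $2^{-k}$ of $g_kT_k$. By completeness, $g_kT_k$ converges to a triple $(p',q',m')$. Here $d(p',q')=d(p,q)$, and $m'$ is a midpoint of $p'$ and $q'$. By homogeneity, $p$ and $q$ have a midpoint too. ∎

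**Proposition 9.** *Geodesics in $M$ do not branch and are locally unique.*

*Proof.* Suppose that two geodesics $\gamma,\gamma'$ with the same domain agree on a nondegenerate interval but not everywhere. Extend this interval to a maximal interval of agreement. One of its endpoints is interior to the domain. Reparametrizing around that endpoint, we find $r>0$ such that both geodesics are defined on $[-r,2r]$, they agree on $[-r,0]$, and $\gamma(r)\ne\gamma'(r)$. Put
$$p=\gamma(-r),\qquad o=\gamma(0),\qquad x=\gamma(r),\qquad y=\gamma'(r).$$
We claim that
$$d(z,p)=d(z,o)+r\qquad\text{for all $z$ near $x$}. \tag{2}$$

Let $t=d(z,o)$. If $z$ is near $x$, then $\gamma(t)$ is near $x$ and $\gamma'(t)$ is near $y$. So $\gamma(t)$ lies in $H=H(z,\gamma'(t))$. The point $o$ is equidistant from $z$ and $\gamma'(t)$, so $o\notin H$. Since $o$ lies on a geodesic from $p$ to $\gamma(t)$, Lemma 1(d) gives $p\notin H$. That is,
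$$d(p,z)\ge d(p,\gamma'(t))=t+r.$$
The reverse inequality is the triangle inequality, so (2) holds.

The ordered triples $(x,o,p)$ and $(y,o,p)$ are both isometric to $(p,o,x)$. By (2) and homogeneity,
$$d(z,x)=d(z,o)+r=d(z,y)\qquad\text{for all $z$ near $p$}.$$
So the mirror $B(x,y)$ has nonempty interior, a contradiction. Hence geodesics do not branch.

Now let $0<d(x,y)<\operatorname{diam}M$. There are geodesics longer than $d(x,y)$, so by homogeneity there is $p\ne x$ with $d(p,x)+d(x,y)=d(p,y)$. Given two geodesics from $x$ to $y$, precede both by the same geodesic from $p$ to $x$. The results are geodesics that agree on a nondegenerate interval, so they coincide. ∎

**Proof of the Theorem.** A one-point space is classical, so let $M$ have more than one point. If some mirror has nonempty interior, then $M$ is a universal metric tree of finite valence by Proposition 4. Otherwise Propositions 7, 8 and 9 verify the hypotheses of Birkhoff's theorem, and $M$ is classical. ∎
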